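\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{On the Bessel equation driven by a fractional Brownian motion: reflection, zeros and the critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the behaviour at the origin of the equation $dX_t=b(X_t)dt+dB_t$, where $B$ is a fractional Brownian motion with any Hurst parameter $H\in(0,1)$ and $b\ge0$ is a nonincreasing singular drift. We prove that a global nonnegative solution exists almost surely if and only if $\int_0^1b(y)y^{\frac1H-2}dy=\infty$. When the integral converges, the solution reaches the origin with positive probability and can be continued only by adding a reflection term. In particular, the Bessel drift $a/y$ gives a global solution if and only if $H\ge\frac12$. We also show that the scale-invariant drift $ay^{1-\frac1H}$ produces fractional Bessel processes of every real dimension $D(a)>\frac1H-1$, with a phase transition at a constant $a_c\in(0,\infty)$. For $a<a_c$ the zero set has Hausdorff dimension $1-HD(a)$. For $a\ge a_c$, the critical value included, the origin is never reached.
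\end{abstract}

\noindent{\small\textbf{Key words:} Fractional Brownian motion, fractional Bessel processes, singular drift, Feller's test, Skorohod reflection, Hausdorff dimension.}

\section{Introduction}

A fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$ is a continuous centred Gaussian process $B$ with $B_0=0$ and $\E|B_t-B_s|^2=|t-s|^{2H}$. It is $H$-self-similar and has stationary increments \cite{MN}. Unless $H=\frac12$, it is neither a Markov process nor a semimartingale, so that scale functions and speed measures cannot be used to study the equations it drives.

For $H=\frac12$, the norm of a $d$-dimensional Brownian motion solves $dX_t=aX_t^{-1}dt+dB_t$ with $a=\frac{d-1}2$. This equation defines a Bessel process of dimension $1+2a$ for every $a>0$, and Feller's test shows that it reaches the origin exactly when $a<\frac12$ (see \cite{RY}). The norm $R$ of a $d$-dimensional fBm, $d\ge2$, is called the fractional Bessel process. It satisfies
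\begin{equation}\label{rep}
R_t=\Theta_t+H(d-1)\int_0^t\frac{s^{2H-1}}{R_s}ds,
\end{equation}
where $\Theta$ is a divergence integral. This was proved by Guerra and Nualart \cite{GN} for $H>\frac12$ and by Essaky and Nualart \cite{EN} for $H<\frac12$. The process $\Theta$ is $H$-self-similar, and it is shown in \cite{EN} that it has the $\frac1H$-variation of an fBm when $2dH^2>1$. It is nevertheless not an fBm \cite{HN}. This led to the study of the equation obtained by putting an fBm in the place of $\Theta$, and more generally of
\begin{equation}\label{sde}
X_t=x+\int_0^tb(X_s)ds+B_t,\qquad X_t\ge0,
\end{equation}
where the drift $b$ is singular at the origin.

Put $\gamma=\frac1H-1$. If $b(y)\ge cy^{-p}$ near $0$ with $p>\gamma$, the H\"older continuity of $B$ keeps the solution positive. This was shown by Hu, Nualart and Song \cite{HNS} for $H>\frac12$, and for rougher noises in \cite{Marie,DMY}. The condition excludes the Bessel drift when $H<\frac12$. In that case Mishura and Yurchenko-Tytarenko \cite{MY}, Mishura and Ralchenko \cite{MR}, and recently Song and Tortoriello \cite{ST}, construct candidate solutions as monotone limits of regularized equations. The limits satisfy the equation only up to an additional nonnegative term. To our knowledge, it has not been decided whether this term vanishes, and the borderline exponent $p=\gamma$ has not been treated for any $H\ne\frac12$.

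In this paper we answer both questions, for all $H\in(0,1)$. Equation \eqref{sde} always has a unique solution if a reflection term $L$ is added to it. Theorem \ref{test} states that, for every continuous nonincreasing $b\ge0$,
\[
L\equiv0\ \text{ a.s.}\qquad\Longleftrightarrow\qquad\int_0^1b(y)\,y^{\frac1H-2}dy=\infty .
\]
If the integral converges, the origin is reached with positive probability, and \eqref{sde} has no solution beyond that time. For $H<\frac12$ this is what happens to the Bessel equation, to the fractional Cox--Ingersoll--Ross equation and to the equation of \cite{ST}, however large the coefficient of the singularity is.

The drift which plays the role of the Bessel drift is the scale-invariant one, $b(y)=ay^{-\gamma}$. Theorem \ref{dim} shows that the solution started at $0$ satisfies
\[
cz^{D(a)}\le P(X_1<z)\le Cz^{D(a)},\qquad0<z\le1,
\]
where $D$ is a continuous increasing bijection from $[0,\infty)$ onto $[\gamma,\infty)$. Theorem \ref{zeros} shows that $X$ returns to the origin if and only if $HD(a)<1$, and that its zero set then has dimension $1-HD(a)$. The same three statements hold for $R$ with $d$ in place of $D(a)$ (see \cite{Kahane,Tal}), so $D(a)$ is a non-integer dimension. The solution $a_c$ of $HD(a_c)=1$ is the constant in Feller's test for fBm. For $H=\frac12$ we have $D(a)=1+2a$ and $a_c=\frac12$. We do not have formulas for $D$ and $a_c$ when $H\ne\frac12$.

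The case $a=0$ is reflected fBm, and our statements about it are not new. The value $D(0)=\gamma$ is a theorem of Molchan \cite{Molchan}, which we use; it has been refined in \cite{AGP,Monch}. The dimension of the zero set for $a=0$ was found in \cite{BCSW}.

Our proofs begin with a time reversal, in the spirit of Siegmund duality \cite{Sieg}, which describes the event $\{X_t<z\}$ by a convex increasing set of paths. The main step is to show that the Cameron--Martin shifts we need change the probability of this set by a factor which is bounded \emph{uniformly in $z$}. Such bounds allow us to restart the solution at a stopping time at the cost of a constant, and they replace the strong Markov property. The splitting of the noise into innovation and memory is the one used by Hairer \cite{Hairer}, and supermultiplicativity by positive association is a standard device for persistence probabilities. A dimension formula with an implicit exponent was obtained for the slow points of fBm by Khoshnevisan and Lee \cite{KL}.

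Section 2 collects preliminaries. Section 3 contains the estimates for the scale-invariant equation and the construction of $D(a)$. The zeros of this equation are studied in Section 4, and the integral test is proved in Section 5. Section 6 gives Feller's test and the applications to Bessel equations.

\section{Preliminaries on the reflected equation and on fBm}

We use the exponents
\[
\gamma=\tfrac1H-1,\qquad\beta=\min(2H,1),\qquad\beta'=2H-\beta,
\]
which satisfy $\beta-H=H-\beta'>0$. We write $\osc(w;I)=\sup_{s,t\in I}|w_t-w_s|$. The positive constants $c$ and $C$ may change from line to line, and may depend on $H$ and on the drift. The notation $f\asymp g$ means $cg\le f\le Cg$.

\medskip\noindent\textbf{Hypothesis (A)} \textit{The function $b:(0,\infty)\to[0,\infty)$ is continuous and nonincreasing. We set $b(0)=b(0+)\in[0,\infty]$.}

\medskip
Let $x\ge0$ and let $w$ be continuous with $w_0=0$. A solution of the reflected equation
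\begin{equation}\label{refl}
X_t=x+\int_0^tb(X_s)ds+w_t+L_t
\end{equation}
is a pair of continuous functions such that the integral is finite, $X\ge0$, $L_0=0$, and $L$ is nondecreasing and constant on every interval where $X>0$. The solutions of \eqref{sde} are those with $w=B$ and $L=0$. Part (i) of the next lemma is a particular case of C\'epa's theorem \cite{Cepa}; we include the short argument.

\begin{lemma}\label{det}
Assume Hypothesis {\rm(A)}.
\begin{enumerate}
\item[(i)] Equation \eqref{refl} has a unique solution, and $X$ depends continuously on $w$.
\item[(ii)] Let $X'$ solve the equation with the same $w$ and a drift $b'$. If $X_s\le X_s'$, and $b(X_t)\le b'(X'_t)$ whenever $X_t>X'_t$, then $X\le X'$ after time $s$.
\item[(iii)] For $s\le t$ and $\varepsilon>0$,
\begin{gather}
X_s\le X_t+w_s-w_t,\qquad L_t-L_s\le\osc(w;[s,t]),\label{back}\\
X_t\le\max\Big\{X_s+b(\varepsilon)(t-s)+w_t-w_s,\ \varepsilon+\max_{s\le r\le t}\big(b(\varepsilon)(t-r)+w_t-w_r\big)\Big\}.\label{up0}
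\end{gather}
In particular,
\begin{equation}\label{up}
X_t\le(X_s\vee\varepsilon)+b(\varepsilon)(t-s)+\osc(w;[s,t]).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On an interval where $X>X'$, the function $L$ is constant and $X-X'$ is nonincreasing. This proves (ii) and uniqueness. The first inequality in \eqref{back} holds because $X-w$ is nondecreasing. The second follows from Skorohod's formula
\[
L_t-L_s=\max_{s\le r\le t}\Big(-X_s-\int_s^rb(X_u)du-w_r+w_s\Big)^+.
\]
To obtain \eqref{up0}, consider the last time in $[s,t]$, if any, at which $X\le\varepsilon$.

For bounded $b$, existence follows from Skorohod's formula and Schauder's theorem. In general, the solutions with drifts $b\wedge n$ are equicontinuous by (iii). Let $X$ be a locally uniform subsequential limit and put $L=X-x-w-\int_0^\cdot b(X_s)ds$. By Fatou's lemma the integral is finite and $L$ is nondecreasing. By dominated convergence $L$ is constant on intervals where $X>0$. The same argument applied to a convergent sequence of paths $w$ gives the continuity.
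\end{proof}

From now on $w=B$. We extend $B$ to the whole line, and denote its covariance by $R_H$. A direct computation gives
\begin{equation}\label{cov}
\big|\E[(B_t-B_s)(B_{t'}-B_{s'})]\big|\le C|t-s|^\beta|t'-s'|^{\beta'}.
\end{equation}

We recall some facts on Gaussian measures (see \cite{Bog}). Let $G$ be a continuous process and $\xi$ a random variable, jointly centred Gaussian, and let $\varphi(u)=\E(\xi G_u)$. We call $\varphi$ an \emph{admissible shift} for $G$, of norm $\|\xi\|_2$. The Cameron--Martin formula reads
\begin{equation}\label{CM}
\E\big(e^{s\xi};G\in A\big)=e^{s^2\E\xi^2/2}\,P(G+s\varphi\in A).
\end{equation}
By H\"older's inequality, if $s=\theta s_0+(1-\theta)s_1$ with $\theta\in(0,1)$, then
\begin{equation}\label{Hol}
P(G+s\varphi\in A)\le e^{(s_1-s_0)^2\E\xi^2/8}\,P(G+s_0\varphi\in A)^\theta\,P(G+s_1\varphi\in A)^{1-\theta}.
\end{equation}
For fBm on $[0,\infty)$, the shifts
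\[
g_v(u)=v^{-H}R_H(u,v),\qquad f_v(u)=v^H\min(u/v,1),\qquad v>0,
\]
are admissible, with norms which do not depend on $v$. For $f_1$ this follows from the spectral representation, since $\int|\widehat{f_1'}(\lambda)|^2|\lambda|^{2H-1}d\lambda<\infty$.

Since $R_H\ge0$ on $[0,\infty)^2$, Pitt's theorem \cite{Pitt} gives $P(E\cap E')\ge P(E)P(E')$ for increasing events $E,E'$ of the path. We shall also use the log-concavity of Gaussian measures.

\begin{lemma}\label{steer}
Let $s,\varepsilon>0$, and let $E$ be an event of positive probability determined by the increments of $B$ after time $s$. Then $P(E\cap\{X_s<\varepsilon\})>0$.
\end{lemma}

\begin{proof}
Replacing $B_t$ by $B_t-\lambda(t\wedge s)$ leaves $E$ unchanged and gives an equivalent law. For each path, \eqref{up0} applied with $\varepsilon/2$ shows that the new solution is smaller than $\varepsilon$ at time $s$ when $\lambda$ is large.
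\end{proof}

We use the representation $B_t=c_H\int\big((t-r)_+^{H-\frac12}-(-r)_+^{H-\frac12}\big)dW_r$ of \cite{MN}. Let $(\F_t)$ be the augmented, right-continuous filtration of the increments of the two-sided Brownian motion $W$. For a finite stopping time $\tau\ge0$,
\begin{equation}\label{split}
B_{\tau+v}-B_\tau=V^\tau(v)+m^\tau(v),\qquad v\ge0.
\end{equation}
Here $V^\tau$ is independent of $\F_\tau$ and has the law of $V(v)=c_H\int_0^v(v-r)^{H-\frac12}dW_r$. The memory $m^\tau$ is $\F_\tau$-measurable, and is given by $m^t(0)=0$ and
\[
\dot m^t(v)=c_H(H-\tfrac12)(H-\tfrac32)\int_0^\infty(v+r)^{H-\frac52}(W_{t-r}-W_t)\,dr,\qquad v>0.
\]
For deterministic times this is an integration by parts. All terms are continuous in $t$, so it extends to stopping times by discrete approximation.

We measure the size of the memory at scale $h$ by
\[
K(t,h)=h^{-H}\int_0^\infty(v\wedge h)\,|\ddot m^t(v)|\,dv.
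\]
As $\dot m^t(\infty)=0$, we have $|m^t(v)-m^t(h)|\le\int_v^\infty(r\wedge h-v)|\ddot m^t(r)|dr$ for $v\le h$. Therefore
\begin{equation}\label{mem}
|m^t(v)-m^t(h)|\le K(t,h)\,h^{H-1}(h-v),\qquad0\le v\le h.
\end{equation}
Moreover $K(t,h')\le2K(t,h)$ if $h/2\le h'\le2h$. For deterministic $t$, the variable $K(t,h)$ has the law of $K(0,1)$, which has moments of all orders by Minkowski's inequality.

\begin{lemma}\label{good}
Let $O(t,h)=h^{-H}\osc(B;[t-h,t+h])$.
\begin{enumerate}
\item[(i)] There are constants $c,C$, depending only on $H$, such that for all $t$, $n\ge1$ and $\lambda>0$,
\[
P\Big(\sum_{j=0}^{n-1}O(t,2^{-j})\ge(C+\lambda)n\Big)\le e^{-c\lambda^2n}.
\]
\item[(ii)] There is a constant $k_*$ such that almost surely, for every $t\ge0$, we have $K(t,2^{-j})\le k_*$ for infinitely many $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (i) has mean $Cn$. It is the supremum of the Gaussian variables $\sum_j2^{jH}(B_{s_j}-B_{s_j'})$, where $s_j$ and $s_j'$ are within $2^{-j}$ of $t$. By \eqref{cov}, the covariance of the terms of indices $i$ and $j$ is at most $C2^{-(\beta-H)|i-j|}$ in absolute value. So these variables have variance at most $Cn$, and (i) follows from Gaussian concentration.

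For (ii), let $O^W(t,h)=h^{-1/2}\osc(W;[t-h,t+h])$. Apply (i) to $W$ at the points of $2^{-n}\mathbb Z\cap[0,T]$, with $\lambda$ large. By the Borel--Cantelli lemma, almost surely
\[
\limsup_{n\to\infty}\frac1n\sum_{j=1}^nO^W(t,2^{-j})\le C\qquad\text{for all }t\ge0.
\]
The formula for $\dot m^t$ gives
\[
K(t,h)\le C\int_0^\infty O^W(t,r)\min\big\{(r/h)^H,(h/r)^{1-H}\big\}\frac{dr}r,
\]
and hence $K(t,2^{-j})\le C\sum_{i\in\mathbb Z}2^{-c|i-j|}O^W(t,2^{-i})$. Almost surely $O^W(t,2^{-i})=O(\sqrt{1+|i|})$, locally uniformly in $t$. Therefore $\limsup_n\frac1n\sum_{j=1}^nK(t,2^{-j})\le C$ for all $t\ge0$, which implies (ii).
\end{proof}

\section{Estimates for the scale-invariant equation}

In this section and the next one, $b(y)=ay^{-\gamma}$ with $a\ge0$, and $X^x$ is the solution of \eqref{refl} started at $x$. Since $1-\gamma H=H$, the process $X^0$ is $H$-self-similar. We put
\[
q(z)=P(X^0_1<z),
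\]
and $Z$ denotes an fBm.

\begin{definition}
For $z,T>0$ and $x\ge0$, let $A(z,T,x)$ be the set of $\zeta\in C([0,T])$ for which there are $\varepsilon>0$ and a measurable function $y:[0,T]\to[\varepsilon,\infty)$, called a witness, such that $y(T)\ge x$ and
\begin{equation}\label{wit}
y(u)+a\int_0^uy(r)^{-\gamma}dr\le z-\varepsilon+\zeta(u),\qquad0\le u\le T.
\end{equation}
We write $A(z,T)=A(z,T,0)$ and $A(z)=A(z,1,0)$.
\end{definition}

These sets are open and increasing. The conditions $\zeta\in A(z,T,x)$ and $T^{-H}\zeta(T\cdot)\in A(zT^{-H},1,xT^{-H})$ are equivalent. Paths in $A(z)$ belong, after restriction, to $A(z,T)$ for $T\le1$. Adding $xu$ to a witness shows that
\begin{equation}\label{height}
\zeta(u)-xu\in A(z)\quad\Longrightarrow\quad\zeta\in A(z,1,x).
\end{equation}

\begin{lemma}\label{dual}
Let $X$ be a solution on $[t-T,t]$ and $\zeta(u)=B_{t-u}-B_t$. Then $X_t<z$ if and only if $\zeta\in A(z,T,X_{t-T})$. In particular $q(z)=P(Z\in A(z))>0$.
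\end{lemma}

\begin{proof}
The function $\eta(u)=X_{t-u}$ satisfies
\[
\eta(u)=X_t+\zeta(u)-a\int_0^u\eta(r)^{-\gamma}dr-(L_t-L_{t-u}).
\]
If $X_t<z$, then $y=\eta+\varepsilon$ is a witness, where $2\varepsilon=z-X_t$.

Conversely, let $y$ be a witness and suppose that $X_t\ge z$. The continuous function $\hat y(u)=z-\varepsilon+\zeta(u)-a\int_0^uy^{-\gamma}$ satisfies $\hat y\ge y\ge\varepsilon$. As long as $\eta>\hat y$, the reflection does not act and $\eta^{-\gamma}\le y^{-\gamma}$, so $\eta\ge\hat y+\varepsilon$. By continuity this holds on all of $[0,T]$. Then $X_{t-T}>y(T)\ge X_{t-T}$, a contradiction.

Finally, $\zeta$ is an fBm, and the open set $A(z)$ contains the path $\lambda u$ for large $\lambda$.
\end{proof}

\begin{lemma}\label{doub}
For $z>0$ and $\lambda\ge1$, we have $q(\lambda z)\le C\lambda^Cq(z)$.
\end{lemma}

\begin{proof}
It suffices to show that $\rho(z)=\log(q(2z)/q(z))$ is bounded. For $z\ge1$ it is at most $-\log q(1)$. Let $z\le1$. Fix $\theta\in(0,1]$ with $4^\gamma a\theta\le\frac14$, and put $v=\theta z^{1/H}$ and $\varphi(u)=z\min(u/v,1)$. The norm of the shift $\varphi=\theta^{-H}f_v$ does not depend on $z$.

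Suppose that $Z-\frac32\varphi\in A(2z)$ and that $Z\ge-z/4$ on $[0,v]$. Replace a witness of the first property by the constant $z/4$ on $[0,v)$. This interval then contributes at most $z/4$ to the integral term in \eqref{wit}, and the new function is a witness of $Z\in A(z)$. Both events are increasing, and the probability of the second does not depend on $z$. By Pitt's theorem,
\[
P\big(Z-\tfrac32\varphi\in A(2z)\big)\le Cq(z).
\]
Also $P(Z+2\varphi\in A(2z))\le q(4z)$, because $\varphi\le z$. Inequality \eqref{Hol} with $s_0=-\frac32$, $s=0$, $s_1=2$ now gives
\[
q(2z)\le Cq(z)^{4/7}q(4z)^{3/7},
\]
that is, $\rho(z)\le\frac34\rho(2z)+C$. Iterating this inequality proves the lemma.
\end{proof}

The next lemma deals with shifts which live at the largest scale $u=1$ and at the smallest scale $u=z^{1/H}$. Put
\[
\kappa=\frac{\beta-H}H=1-\frac{\beta'}H>0,\qquad\Lambda_z(u)=z^\kappa\,(z^{1/H}+u)^{\beta'}.
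\]

\begin{lemma}\label{shift}
For $z>0$ and $\lambda\ge0$,
\[
P\big(Z+\lambda u^\beta\in A(z)\big)+P\big(Z+\lambda\Lambda_z\in A(z)\big)\le C(1+\lambda)^Cq(z).
\]
Consequently, let $\xi$ be jointly centred Gaussian with $Z$, with $\E\xi^2\le C_0$. If $|\E(\xi Z_u)|$ is bounded on $[0,1]$ by $C_0u^\beta$ or by $C_0\Lambda_z(u)$, then
\begin{equation}\label{tail}
\E\big(e^{|\xi|};Z\in A(z)\big)\le Cq(z),
\end{equation}
where $C$ depends on $C_0$.
\end{lemma}

\begin{proof}
Call the two probabilities $p_1(z,\lambda)$ and $p_2(z,\lambda)$. We compare with the admissible shifts $\varphi_{1,z}=g_1$ and $\varphi_{2,z}=g_{z^{1/H}}$, which have norm one. The formula for $R_H$ gives $g_1(u)\asymp u^\beta$ on $[0,1]$ and $1+g_1(u)\asymp(1+u)^{\beta'}$ on $[0,\infty)$. Hence, for some constant $C_1$ and $u\in[0,1]$,
\[
C_1^{-1}u^\beta\le\varphi_{1,z}(u)\le C_1u^\beta,\qquad C_1^{-1}\Lambda_z\le z+\varphi_{2,z}\le C_1\Lambda_z.
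\]
Let $M=\max\{2,(2C_1\lambda)^{1/\kappa}\}$. We claim that
\begin{equation}\label{half}
p_i(z,\lambda)\le P\big(Z+\tfrac12\varphi_{i,Mz}\in A(Mz)\big),\qquad i=1,2.
\end{equation}
For $i=1$, restrict the path to $[0,M^{-1/H}]$ and rescale. This gives $p_1(z,\lambda)\le p_1(Mz,\lambda M^{-\kappa})$, and \eqref{half} follows. For $i=2$, we have
\[
z+\lambda\Lambda_z\le z+\lambda M^{-\kappa}\Lambda_{Mz}\le Mz+\tfrac12\varphi_{2,Mz}.
\]

Put $r_i(z)=p_i(z,C_1)/q(z)$. By \eqref{half}, \eqref{Hol} and Lemma \ref{doub},
\[
p_i(z,\lambda)\le Cq(Mz)^{1/2}p_i(Mz,C_1)^{1/2}\le CM^Cq(z)\,r_i(Mz)^{1/2}.
\]
For $\lambda=C_1$ this reads $r_i(z)\le Cr_i(Mz)^{1/2}$ with a fixed $M\ge2$. Since $r_i\le1/q(1)$ on $[1,\infty)$, iteration shows that $r_i$ is bounded. The last display then gives the first assertion for every $\lambda$. Inequality \eqref{tail} follows from \eqref{CM} with $s=\pm1$, because $A(z)$ is increasing.
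\end{proof}

\begin{lemma}\label{mom}
Let $t\ge1$, $0<h\le1$ and $p\ge1$. Put $Z_u=B_{t-u}-B_t$ and $O=h^{-H}\osc(B;[t-h,t])$. Denote by $\|\cdot\|_{p,z}$ the $L^p$ norm under $P(\,\cdot\mid Z\in A(z))$.
\begin{enumerate}
\item[(i)] If $z\ge h^H$, then $\|O\|_{p,z}+\|K(t,h)\|_{p,z}\le C_p$.
\item[(ii)] For every $z>0$, $\|K(t,h)\|_{p,z}\le C_p(1+\log\frac1h)$.
\item[(iii)] For every $x\ge0$, $\ \E\big((1+O)^p;\ \min_{[t-h,t]}X^x\le h^H\big)\le C_p\,q(h^H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that $\E(e^{|\xi|};Z\in A(z))\le Nq(z)$ implies $\|\xi\|_{p,z}\le C_p(1+\log N)$.

Let $z\ge h^H$ and $\xi=(Z_{s'}-Z_s)/(s'-s)^H$, where $0\le s<s'\le h$. By \eqref{cov},
\[
|\E(\xi Z_u)|\le Ch^{H-\beta'}u^{\beta'}\le C\Lambda_z(u).
\]
So \eqref{tail} gives $\|Z_{s'}-Z_s\|_{p,z}\le C_p(s'-s)^H$ for all $p$. Kolmogorov's criterion yields the bound on $O$.

Next let $\xi_v=v^{2-H}\ddot m^t(v)$, whose variance does not depend on $v$. By \eqref{split},
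\[
\E(Z_um^t(v))=\tfrac12\big(u^{2H}+v^{2H}-(u+v)^{2H}\big).
\]
Differentiating twice in $v$, we get $|\E(\xi_vZ_u)|\le Cv^H\min(u/v,1)$. This gives two estimates.

First, by \eqref{CM} and Lemma \ref{doub},
\[
\E\big(e^{|\xi_v|};Z\in A(z)\big)\le Cq(z+Cv^H)\le C(1+v^H/z)^Cq(z).
\]
Hence $\|\xi_v\|_{p,z}\le C_p(1+\log^+(v/h))$ when $z\ge h^H$.

Second, \eqref{tail} applies to $\xi_v$ if $v\ge1$. If $v<1$, then scaling, \eqref{tail} for $\xi_1$ and Lemma \ref{doub} give
\[
\E\big(e^{|\xi_v|};Z\in A(z)\big)\le\E\big(e^{|\xi_v|};Z\in A(z,v)\big)\le Cq(zv^{-H})\le Cv^{-C}q(z).
\]
Hence $\|\xi_v\|_{p,z}\le C_p(1+\log^+(1/v))$ for all $z$.

Since $K(t,h)=h^{-H}\int_0^\infty(v\wedge h)v^{H-2}|\xi_v|dv$, Minkowski's inequality completes the proof of (i) and (ii).

On the event in (iii), \eqref{up} with $\varepsilon=h^H$ gives $X^x_t\le(1+a+O)h^H$. If in addition $n-1\le O<n$, then $Z\in A((1+a+n)h^H)$ by Lemma \ref{dual}. By (i) and Lemma \ref{doub}, this has probability at most $C_{p'}n^{C-p'}q(h^H)$ for every $p'$. Multiply by $(1+n)^p$ and sum over $n\ge1$.
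\end{proof}

We can now prove the substitute for the strong Markov property.

\begin{lemma}\label{restart}
Let $\tau$ be a finite stopping time, and let $X$ be a solution on $[\tau,\infty)$ with $X_\tau$ measurable with respect to $\F_\tau$. For $h>0$, put $K=K(\tau,h)$ and $x=h^{-H}X_\tau$. Then, for all $z>0$ and $k>0$,
\begin{align}
P(X_{\tau+h}<zh^H\mid\F_\tau)&\le C(1+K)^Ce^{-(x-z-K)^+}q(z),\label{rup}\\
P(X_{\tau+h}<zh^H\mid\F_\tau)&\ge c_k\,q(z)\qquad\text{on }\{K+x\le k\}.\label{rlow}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, \eqref{split} and \eqref{mem}, the event is $\{Z^\circ+g\in A(z,1,x)\}$. Here $Z^\circ$ is independent of $\F_\tau$ and has the law of $V(1-\cdot)-V(1)$, while $g$ is $\F_\tau$-measurable and $|g(u)|\le Ku$. In the case $\tau=0$, $h=1$, this decomposition writes an fBm as $Z=Z^\circ+g_0$, with $|g_0(u)|\le K_0u$ and $K_0=K(0,1)$ independent of $Z^\circ$.

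Choose $k_0$ with $P(K_0\le k_0)\ge\frac12$. Since $u\le u^\beta$ on $[0,1]$, Lemma \ref{shift} gives, for $\lambda\ge0$,
\begin{equation}\label{circ}
P\big(Z^\circ+\lambda u^\beta\in A(z)\big)\le2P\big(Z+(\lambda+k_0)u^\beta\in A(z)\big)\le C(1+\lambda)^Cq(z).
\end{equation}
This proves \eqref{rup} without the exponential factor. To get that factor, note that the event implies $Z^\circ_1\ge x-z-K$, and that
\[
\E(Z_u^\circ Z_1^\circ)=\tfrac12\big(\E V(1)^2-\E V(1-u)^2+\E|V(1)-V(1-u)|^2\big)\le Cu^\beta.
\]
By \eqref{CM} with $\xi=Z_1^\circ$, and with $K$ and $x$ frozen, the conditional probability is at most $Ce^{z+K-x}P(Z^\circ+(K+C)u^\beta\in A(z))$. We conclude by \eqref{circ}.

For the lower bound, put $Q(\lambda)=P(Z^\circ+\lambda u\in A(z))$. By \eqref{circ},
\[
q(z)\le\E\,Q(K_0)\le Q(k_1)+Cq(z)\,\E\big((1+K_0)^C;K_0>k_1\big).
\]
Hence $Q(k_1)\ge q(z)/2$ for a large constant $k_1$ which does not depend on $z$. The function $v$ is the fractional integral of order $H+\frac12$ of a multiple of $v^{\frac12-H}\in L^2([0,1])$. So it is admissible for $V$, and $u$ is admissible for $Z^\circ$. By \eqref{Hol},
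\[
Q(k_1)^2\le C_k\,Q(-k)\,Q(2k_1+k).
\]
Together with \eqref{circ}, this gives $Q(-k)\ge c_kq(z)$. Finally, if $K+x\le k$, then $Z^\circ-ku\in A(z)$ implies $Z^\circ+g\in A(z,1,x)$ by \eqref{height}.
\end{proof}

\begin{theorem}\label{dim}
For every $a\ge0$ there is a number $D(a)$ such that
\[
P(X^0_1<z)\asymp z^{D(a)},\qquad0<z\le1.
\]
The function $D$ is a continuous and strictly increasing bijection from $[0,\infty)$ onto $[\gamma,\infty)$, and $r\mapsto D(r^{1/H})$ is convex.
\end{theorem}

\begin{proof}
Let $z,w\in(0,1]$ and $h=w^{1/H}$.

\emph{Step 1. We show that $q(zw)\ge cq(z)q(w)$.} By \eqref{tail} with $\xi=Z_1$, there is a constant $k$ such that $P(Z\in A(z),Z_1\le k-1)\ge q(z)/2$. On this event every witness satisfies $a\int_0^1y^{-\gamma}\le k$. Let $E_1$ be the increasing event that $Z\in A(zw,h)$ with a witness $y_1$ such that $a\int_0^hy_1^{-\gamma}\le kw$. By scaling, $P(E_1)\ge q(z)/2$.

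Let $E_2$ be the increasing event that $Z-(k+1)f_h\in A(w)$. Since $f_h\le w$, inequality \eqref{Hol} gives $q(w)^2\le CP(E_2)\,q((k+2)w)$. Therefore $P(E_2)\ge cq(w)$ by Lemma \ref{doub}.

On $E_1\cap E_2$, let $y_2$ be a witness for $E_2$. Put $y=y_1$ on $[0,h]$ and $y=y_2$ on $(h,1]$. For $u>h$ we have $f_h(u)=w$, so
\[
y(u)+a\int_0^uy^{-\gamma}\le kw+w-\varepsilon+Z_u-(k+1)w=Z_u-\varepsilon.
\]
Thus $Z\in A(zw)$, and Pitt's theorem gives the claim.

\emph{Step 2. We show that $q(zw)\le Cq(z)q(w)$.} Apply \eqref{rup} to $X^0$ with $\tau=1$, so that $K=K(1,h)$ and $x=X_1^0/w$. For every $p$,
\[
e^{-(x-z-K)^+}\le C_p(1+K)^p(1+x)^{-p}.
\]
Split according to the events $\{n-1\le x<n\}$, and use Lemmas \ref{mom}(i) and \ref{doub}. For $p$ large,
\begin{align*}
P(X^0_{1+h}<zw)&\le C_p\,q(z)\sum_{n\ge1}n^{-p}\,\E\big((1+K)^{C+p};X_1^0<nw\big)\\
&\le C_p\,q(z)\sum_{n\ge1}n^{-p}q(nw)\le Cq(z)q(w).
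\end{align*}
The left-hand side is at least $q(zw/2)\ge cq(zw)$.

By Steps 1 and 2, the function $t\mapsto\log q(e^{-t})$ is additive up to a bounded error. Fekete's lemma gives $q(z)\asymp z^{D(a)}$ with $D(a)$ finite.

\emph{Step 3. Properties of $D$.} The sets $A(z)$ decrease with $a$, so $D$ is nondecreasing. Put $a=r^{1+\gamma}=r^{1/H}$. The function $(r,y)\mapsto r^{1+\gamma}y^{-\gamma}$ is convex. Averaging witnesses therefore shows that $\{(r,\zeta):\zeta\in A(z)\}$ is a convex set. By log-concavity, $\log q(z)$ is a concave function of $r$, and so $D(r^{1/H})$ is convex. A finite, convex, nondecreasing function on $[0,\infty)$ is continuous.

For $a=0$ we have $q(z)=P(\min_{[0,1]}Z>-z)$. Molchan's theorem \cite{Molchan} states that $P(\max_{[0,T]}B\le1)=T^{H-1+o(1)}$ as $T\to\infty$. Hence $D(0)=\gamma$.

For $a>0$, equation \eqref{refl} and \eqref{up} give $a\E\int_0^1(X^0_t)^{-\gamma}dt\le\E X_1^0<\infty$. By self-similarity $\E(X_1^0)^{-\gamma}<\infty$, which forces $D(a)>\gamma$. By convexity, $D$ is then strictly increasing and unbounded.
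\end{proof}

Since $\gamma<\frac1H$, the following definition makes sense.

\begin{definition}
The critical constant $a_c=a_c(H)\in(0,\infty)$ is the unique solution of $HD(a_c)=1$.
\end{definition}

\section{The zeros of the scale-invariant equation}

\begin{theorem}\label{zeros}
Let $b(y)=ay^{1-\frac1H}$ with $a\ge0$, and let $x\ge0$. Almost surely, the following statements hold.
\begin{enumerate}
\item[(i)] If $a<a_c$, the set $\{t:X_t^x=0\}$ is unbounded and has Hausdorff dimension $1-HD(a)$.
\item[(ii)] If $a\ge a_c$, then $X^x_t>0$ for all $t>0$.
\item[(iii)] If $a>a_c$, then $X_t^x\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $D=D(a)$. We have $X^x\ge X^0$ by comparison.

\emph{Step 1. Upper bounds.} Divide $[1,2]$ into intervals of length $h=1/n$. By Lemma \ref{mom}(iii) and Theorem \ref{dim}, the expected number of those on which $\min X^0\le h^H$ is at most $Ch^{HD-1}$. If $HD<1$, the zeros in $[1,2]$ therefore form a set of dimension at most $1-HD$. By self-similarity the same holds on $(0,\infty)$.

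If $HD>1$, we obtain $P(\min_{[1,2]}X^0\le z)\le Cz^{D-1/H}$ for $z\le1$. For each $N$, the probabilities $P(\min_{[2^n,2^{n+1}]}X^0\le N)$ are then summable over $n\ge1$. This proves (iii).

\emph{Step 2. Lower bound.} Let $a<a_c$ and $0<\alpha<1-HD$. For $z\le1$, consider the random measure
\[
\mu_z(dt)=z^{-D}\,\mathbf 1_{\{X^1_t<z\}}\,dt\qquad\text{on }[1,2].
\]
By \eqref{rlow} with $\tau=0$, we have $\E\mu_z([1,2])\ge c$. Let $1\le s<t\le2$ and $h=t-s$. Apply \eqref{rup} at time $s$, and then Lemma \ref{mom}(ii). This gives
\begin{align*}
P(X^1_s<z,X^1_t<z)&\le Cq(zh^{-H})\,\E\big((1+K(s,h))^C;X_s^1<z\big)\\
&\le Cz^{2D}h^{-HD}\big(1+\log\tfrac1h\big)^C.
\end{align*}
So the energy $I_\alpha(\mu_z)=\iint|t-s|^{-\alpha}\mu_z(ds)\mu_z(dt)$ has bounded expectation. It dominates $\mu_z([1,2])^2$. By the Paley--Zygmund and Markov inequalities, there are constants $c',C'$ such that
\[
P\big(\mu_z([1,2])\ge c',\ I_\alpha(\mu_z)\le C'\big)\ge c'\qquad\text{for all }z\le1.
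\]
Let $\Gamma$ be the set of paths $B$ for which this event occurs for infinitely many $z=1/n$. Then $P(B\in\Gamma)\ge c'$. If $B\in\Gamma$, a weak limit of these measures is nonzero, has finite $\alpha$-energy and is carried by the zeros of $X^1$ in $[1,2]$. These zeros therefore form a set of dimension at least $\alpha$.

The map $B\mapsto2^{-H}B_{2\cdot}$ preserves the law of $B$. It is mixing, since $2^{-nH}R_H(s,2^nt)\to0$ by \eqref{cov}. So almost surely $2^{-nH}B_{2^n\cdot}\in\Gamma$ for infinitely many $n\ge1$. For such $n$, the solution started at $2^{nH}$ has a set of zeros of dimension at least $\alpha$ in $[2^n,2^{n+1}]$. If $2^{nH}\ge x$, these are also zeros of $X^x$. Letting $\alpha\uparrow1-HD$ proves (i).

\emph{Step 3. The critical value.} By comparison and self-similarity, it suffices to prove that, for $a=a_c$, the process $X^0$ has no zero in $[1,2]$. Let
\[
\tau=\inf\{t\ge1:X^0_t=0\}\wedge2,\qquad G=\{X_\tau^0=0\},\qquad p_j=P\big(G,\ K(\tau,2^{-j})\le k_*\big).
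\]
Take $z=2^{-nH}$. Let $1\le j\le n$ and $2^{-j}\le h\le2^{1-j}$. On the event defining $p_j$ we have $K(\tau,h)\le2k_*$. So \eqref{rlow} and Theorem \ref{dim} give
\[
P(X^0_{\tau+h}<z)\ge c\,p_j\,z^Dh^{-HD}=c\,p_j\,z^Dh^{-1}.
\]
Integrating in $h$, we obtain
\[
cz^D\sum_{j=1}^np_j\le\E\int_0^1\mathbf 1_{\{X^0_{\tau+h}<z\}}dh\le\int_1^3P(X_t^0<z)dt\le2q(z)\le Cz^D.
\]
Thus $\sum_jp_j<\infty$. By Lemma \ref{good}(ii), this sum is infinite if $P(G)>0$. Hence $P(G)=0$.
\end{proof}

\section{An integral test for the reflection term}

We return to a general drift. For a stopping time $\tau$, let $Y^\tau$ be the solution on $[\tau,\infty)$ with zero drift and $Y^\tau_\tau=0$. Any solution with a nonnegative drift dominates $Y^\tau$ after time $\tau$. The results of Section 3 apply to $Y^\tau$ with $a=0$, in which case $q(z)\le Cz^\gamma$ for all $z>0$.

\begin{theorem}\label{test}
Let $b$ satisfy Hypothesis {\rm(A)}, let $x\ge0$, and let $(X,L)$ be the solution of \eqref{refl} with $w=B$.
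\begin{enumerate}
\item[(i)] Suppose that $\int_0^1b(y)y^{\frac1H-2}dy<\infty$. Then $P(L_T>0)>0$ for every $T>0$. Almost surely, the support of $dL$ is the zero set of $X$, and this set has Hausdorff dimension $H$ if it is not empty. In particular, \eqref{sde} has no solution beyond the first zero of $X$.
\item[(ii)] Suppose that $\int_0^1b(y)y^{\frac1H-2}dy=\infty$. Then almost surely $L\equiv0$, and $X$ is the unique solution of \eqref{sde} on $[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\psi(r)=\int_0^rb(y)y^{\gamma-1}dy$. By Fubini's theorem,
\begin{equation}\label{fub}
\gamma\psi(r)=b(r)r^\gamma+\int_0^ry^\gamma\,|db(y)|.
\end{equation}
In Steps 1--3 we assume that $\psi$ is finite, so that $\psi(r)\to0$ as $r\to0$.

\emph{Step 1. An event which forces reflection.} Fix $k\ge k_*$ with $P(K(0,1)\le k)>0$. For a finite stopping time $\tau$, let $E(\tau,h)$ be the event that
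\begin{gather*}
\osc(B;[\tau,\tau+\tfrac h2])\le(2k+1)h^H,\qquad B_{\tau+h}-B_{\tau+h/2}\le-(2k+5)h^H,\\
\int_{h/2}^hb(Y^\tau_{\tau+v})\,dv\le h^H.
\end{gather*}
Let $h$ be so small that $hb(h^H)\le h^H$; this is possible by \eqref{fub}. We claim that
\begin{equation}\label{force}
E(\tau,h)\ \text{ and }\ X_\tau\le h^H\quad\Longrightarrow\quad L_{\tau+h}>L_\tau.
\end{equation}
Indeed, \eqref{up} gives $X_{\tau+h/2}\le(2k+3)h^H$. Since $X_{\tau+h}\ge0$ and $b(X)\le b(Y^\tau)$, the equation yields
\[
L_{\tau+h}-L_{\tau+h/2}\ge-(2k+3)h^H+(2k+5)h^H-h^H>0.
\]

\emph{Step 2. The probability of this event.} Work on $\{K(\tau,h)\le k\}$. By \eqref{mem}, the first two conditions hold as soon as
\[
\osc(V^\tau;[0,\tfrac h2])\le h^H\quad\text{and}\quad V^\tau(h)-V^\tau(\tfrac h2)\le-(3k+5)h^H.
\]
The law of $V$ has full support, so this has a conditional probability $c_1>0$, which does not depend on $h$.

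For $v\in[h/2,h]$, inequality \eqref{rup} with $a=0$ gives $P(Y^\tau_{\tau+v}<y\mid\F_\tau)\le Cy^\gamma h^{H-1}$. By \eqref{fub},
\[
\E\big(b(Y^\tau_{\tau+v})\mid\F_\tau\big)\le b(h^H)+Ch^{H-1}\int_0^{h^H}y^\gamma|db(y)|\le Ch^{H-1}\psi(h^H).
\]
So the third condition fails with conditional probability at most $C\psi(h^H)$. For all small $h$ we thus have
\begin{equation}\label{prob}
P(E(\tau,h)\mid\F_\tau)\ge c_1/2\qquad\text{on }\{K(\tau,h)\le k\}.
\end{equation}
By Lemma \ref{good}(ii) and Fatou's lemma, the event that $E(\tau,2^{-j})$ occurs for infinitely many $j$ has conditional probability at least $c_1/2$. This event belongs to $\F_{\tau+}=\F_\tau$. Therefore it has probability one.

\emph{Step 3. Proof of (i).} Apply Steps 1 and 2 to the first zero of $X$ after a rational time $r\ge0$, truncated at an integer $n$. Almost surely, $L$ increases immediately after each of these zeros. They are dense in the zero set, which is therefore the support of $dL$. By uniqueness, \eqref{sde} has no solution past the first zero.

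The zero set is contained in that of $Y^0$, whose dimension is $1-H\gamma=H$ by Theorem \ref{zeros}. By \eqref{back}, $L$ is locally H\"older continuous of every order less than $H$. So the support of $dL$, if not empty, has dimension at least $H$.

Finally, let $h$ be small and $s=T-h>0$. The event $E(s,h)$ is determined by the increments of $B$ after $s$, and has positive probability by \eqref{prob}. Lemma \ref{steer} and \eqref{force} give $P(L_T>0)>0$.

\emph{Step 4. Proof of (ii).} The divergence of the integral is preserved by the scaling $b\mapsto s^{1-H}b(s^H\cdot)$. So it suffices to prove that $\ell=\E(L_2-L_1)$ vanishes. This number is finite by \eqref{back}. Suppose that $\ell>0$.

Divide $[1,2]$ into intervals $I$ of length $h=2^{-j}\le\frac12$. Let $I^-=I-h$ and $O_I=h^{-H}\osc(B;I^-\cup I)$, and denote by $L(I)$ the increment of $L$ on $I$. Then $L(I)\le h^HO_I$, and $L(I)>0$ only if $X$, and hence $Y^0$, has a zero in $I$. By Lemma \ref{mom}(iii) with $a=0$, applied to $I^-\cup I$,
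\[
\E\big(L(I);O_I>k\big)\le\frac{h^H}k\,\E\Big(O_I^2;\ \min_IY^0=0\Big)\le\frac Ck\,h^{H+\gamma H}=\frac{Ch}k.
\]
Choose $k$ with $C/k\le\ell/2$. Then the intervals with $O_I\le k$ carry at least half of $\ell$, so
\[
\E\,\#\{I:\ O_I\le k,\ L(I)>0\}\ge\frac{\ell}{2kh^H}.
\]
For each such $I$, the first inequality in \eqref{back} gives $X\le kh^H$ on $I^-$. Thus the expected time spent by $X$ in $[0,kh^H]$ before time $2$ is at least $\ell h^{1-H}/(2k)$. This holds for every $j\ge1$, and hence
\[
\E\int_0^2\mathbf 1_{\{X_t<y\}}dt\ge cy^\gamma,\qquad0<y\le1.
\]
Integrating against $|db(y)|$ and using \eqref{fub}, we find $\E\int_0^2b(X_t)dt=\infty$. But $\int_0^2b(X_t)dt\le X_2-B_2$, which is integrable by \eqref{up}. This contradiction shows that $\ell=0$. Uniqueness is contained in Lemma \ref{det}.
\end{proof}

\section{Feller's test and fractional Bessel equations}

We first transfer Theorem \ref{zeros} to drifts which are not scale-invariant.

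\begin{corollary}\label{feller}
Let $b$ satisfy Hypothesis {\rm(A)} and let $x\ge0$.
\begin{enumerate}
\item[(i)] If $b(y)\ge a_cy^{1-\frac1H}$ for all small $y$, then almost surely $X_t>0$ for all $t>0$.
\item[(ii)] If $\limsup_{y\downarrow0}y^{\frac1H-1}b(y)<a_c$, then for every $T>0$ the process $X$ has a zero in $(0,T]$ with positive probability.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Suppose that the inequality holds on $(0,y_0]$, and that $X_t=0$ for some $t>0$. There is a rational $s<t$ with $X<y_0$ on $[s,t]$. By Lemma \ref{det}(ii), on this interval $X$ dominates the solution with drift $a_cy^{-\gamma}$ started from $0$ at time $s$. By Theorem \ref{zeros}(ii), almost surely none of these countably many solutions returns to $0$. This is a contradiction.

(ii) Let $b(y)\le ay^{-\gamma}$ on $(0,y_0]$ with $a<a_c$. Let $h$ be small and $s=T-2h$, and let $X'$ be the solution with drift $ay^{-\gamma}$ started from $h^H$ at time $s$. By scaling and Step 2 of the proof of Theorem \ref{zeros}, with positive probability $X'$ has a zero in $[s,T]$ and stays below $y_0$ there. By Lemma \ref{steer}, with positive probability we also have $X_s<h^H$. Then $X\le X'$ on $[s,T]$ by Lemma \ref{det}(ii).
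\end{proof}

For the drifts $b(y)=ay^{-p}$ with $a,p>0$, the classification is now complete. In the table, ``attainable'' means reached with positive probability, and the last column refers to the event that the origin is reached.

\begin{center}
\begin{tabular}{l|c|c|c}
 & origin attainable & $L\equiv0$ a.s. & dimension of the zeros\\ \hline
$p<\frac1H-1$ & yes & no & $H$\\[2pt]
$p=\frac1H-1$, $a<a_c$ & yes & yes & $1-HD(a)\in(0,H)$\\[2pt]
$p=\frac1H-1$, $a\ge a_c$ & no & yes & --\\[2pt]
$p>\frac1H-1$ & no & yes & --
\end{tabular}
\end{center}

The Bessel drift $p=1$ belongs to the first line exactly when $H<\frac12$. The conclusion is not affected by a mean-reverting term, nor by the factor $s^{2H-1}$ of \eqref{rep}.

\begin{corollary}\label{cir}
Let $H<\frac12$, $a,x>0$ and $\theta\ge0$. Let $\omega(s)=1$ or $\omega(s)=s^{2H-1}$, and let $X$ be the solution of
\[
X_t=x+\int_0^t\Big(\frac{a\,\omega(s)}{X_s}-\theta X_s\Big)ds+B_t
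\]
up to its first zero $\tau$. Then $P(\tau\le T)>0$ for every $T>0$. Almost surely on $\{\tau<\infty\}$, the equation has no continuous nonnegative solution on any interval $[0,\tau+\varepsilon]$ with $\varepsilon>0$.
\end{corollary}

\begin{proof}
Given $0<t_0<t_1$, there are an integer $N$ and $y_0>0$ such that, for times in $[t_0,t_1]$, the drift is at most $b(y)=N/y$, and is nonnegative for $y\le y_0$. This $b$ satisfies the assumption of Theorem \ref{test}(i), because $\gamma>1$. The proof of \eqref{force} uses only that the drift lies between $0$ and $b(X)$ during $[\tau,\tau+h]$.

A continuation beyond $\tau$ would stay below $y_0$ for a short time, and it would have $L=0$. By Step 2 of the proof of Theorem \ref{test}, applied to $\tau\wedge n$ for all $n$ and $N$, this contradicts \eqref{force}.

For the first assertion, take $h$ small and $s=T-h$. By \eqref{prob}, the event
\[
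E=E(s,h)\cap\{\osc(B;[s,T])\le y_0/2\}
\]
has positive probability. The proof of Lemma \ref{steer} still applies, since for $y\ge\varepsilon$ the drift is bounded above by an integrable function of time. So with positive probability $E$ occurs, and either $\tau\le s$ or $X_s<h^H$. In the second case, if $\tau>T$, then $X<y_0$ on $[s,T]$ by \eqref{up}, and \eqref{force} again gives a contradiction.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Corollary \ref{cir} covers the equations of \cite{MY,MR,ST}, after normalizing the noise coefficient. With positive probability, their regularized limits do not solve the unreflected equation. If $H<\frac12$ and $Hd\ge1$, the fractional Bessel process never returns to the origin \cite{Tal}. In contrast, the equation obtained from \eqref{rep} by replacing $\Theta$ with an fBm reaches the origin with positive probability from every positive starting point, whatever the value of $d$.
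\item The change of variable $X=S^H/(\sigma H)$ turns the Stratonovich equation $dS=\mu\,dt+\sigma S^{1-H}\circ dB$ into the scale-invariant equation with $a=\mu\sigma^{-1/H}H^{-\gamma}$. Thus the exponent $1-H$ takes the place of the square root in the Cox--Ingersoll--Ross model, and Feller's condition for positivity becomes $\mu\ge a_cH^\gamma\sigma^{1/H}$.
\item Theorem \ref{test} applies to every drift satisfying Hypothesis {\rm(A)}. Corollary \ref{feller} does not decide attainability when $y^\gamma b(y)$ tends to $a_c$ from below, or oscillates across $a_c$.
\end{enumerate}
\end{remark}

\end{document}
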